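\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wh}{\mathcal{W}(\pi,\psi)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Galois periods and Shintani base change]{Galois periods of Bessel functions, Shintani base change and Lang's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a finite field $F$, and let $E$ be the quadratic extension of $F$. For a generic representation of $G(E)$ obtained by Shintani base change from the opposition group, C.~Yang evaluated the sum of the Bessel function over $G(F)$. We give a short proof of his formula, for every $G$ and in every characteristic. We regard $G(F)$ and the symmetric space $G(E)/G^{op}(F)$ as the rational points of two $F$-structures on the same variety, so that a single application of Lang's theorem computes the sums over both. The sign in the formula turns out to be $+1$.
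\end{abstract}

\maketitle

\section{Introduction}

A complex representation of a group is called distinguished by a subgroup $H$ when it carries a nonzero $H$-invariant linear form. For the pair $(G(E),G(F))$ attached to a reductive group $G$ and a quadratic extension $E/F$ of local fields, the conjectures of Prasad \cite{P2} relate distinction to base change from a second form $G^{op}$ of $G$, the opposition group.

From now on $F$ is finite. Gow \cite{Gow} determined the distinguished representations for $G=\GL_n$ and $\mathrm{U}_n$. By the work of Shintani \cite{Sh} and Kawanaka \cite{Ka}, they are the base change lifts from $\mathrm{U}_n(F)$ and $\GL_n(F)$ respectively. Prasad \cite{P1} extended Gow's criterion to a large class of representations of any connected reductive group. Anandavardhanan and Matringe \cite{AM} then exhibited the invariant vector for generic representations in Gow's two cases, by summing the Bessel function over $G(F)$. Yang \cite{Y} carried this over to all $G$.

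To state his theorem, fix a connected reductive $F$-group $G$ and a Borel $F$-subgroup with unipotent radical $U$. A nondegenerate character $\psi$ of $U(E)$ that is trivial on $U(F)$ determines a pinning, and through it the group $G^{op}$. An irreducible $\psi$-generic representation $\pi$ of $G(E)$ has a Whittaker model $\Wh$, which contains the normalized Bessel function $B_{\pi,\psi}$. All these notions are recalled below.

\begin{thm}[{\cite[Theorem 1.1]{Y}}]\label{thm:main}
Let $\psi$ be a nondegenerate character of $U(E)$, trivial on $U(F)$, with associated opposition group $G^{op}$. Suppose that the irreducible $\psi$-generic representation $\pi$ of $G(E)$ is a base change lift of a representation $\rho$ of $G^{op}(F)$, with sign $\varepsilon(\pi)$ as in Definition \ref{defn:bc}. Then the $G(F)$-invariant form $\lambda(W)=\sum_{h\in G(F)}W(h)$ on $\Wh$ satisfies
\begin{equation}\label{eq:main}
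\lambda(B_{\pi,\psi})=\varepsilon(\pi)\,\frac{\dim\rho}{\dim\pi}\,\frac{|G(E)|}{|G^{op}(F)|}.
\end{equation}
Hence $\pi$ is $G(F)$-distinguished.
\end{thm}

\begin{cor}\label{cor:main}
Under these hypotheses $\sum_{h\in G(F)}\pi(h)B_{\pi,\psi}$ is a nonzero $G(F)$-invariant vector, and $\varepsilon(\pi)=1$.
\end{cor}

The purpose of this note is to give a short proof of Theorem \ref{thm:main}. We keep the starting point of \cite{AM} and \cite{Y}. This is to compare the sum of $B_{\pi,\psi}$ over $G(F)$ with its sum over the symmetric space $X_\sigma\cong G(E)/G^{op}(F)$, which Schur's lemma evaluates. Nearly all the work lies in the comparison. Yang develops the relative root system of $G$, with its $\SL_2$ and $\SU_3$ cases, in order to describe the support of $B_{\pi,\psi}$. He then classifies the $U(E)$-orbits on $X_\sigma$ following Helminck and Wang \cite{HW}, and counts their stabilizers along the height filtration.

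We work over $\overline F$ instead. Let $\sigma_0$ be the Frobenius map of $G$, and let $\theta$ be the duality involution followed by inversion. Then $X_\sigma$ is the fixed set of $\sigma_0\theta$. Although this map reverses products, it is a Frobenius map of $G$ \emph{as a variety with an action of $U\times U$}. So Lang's theorem applies to $\tau=\sigma_0$ and to $\tau=\sigma_0\theta$ alike, and gives
\[
\sum_{g\in G^\tau}B_{\pi,\psi}(g)=\sum_{n\in N^\tau}|F|^{\dim UnU}\,B_{\pi,\psi}(n),
\]
where $N$ is the normalizer of a maximal torus. The weights do not depend on $\tau$. This formula replaces both the orbit classification and the stabilizer count.

It remains to know that $\theta$ fixes every $n\in N(E)$ with $B_{\pi,\psi}(n)\ne0$. That is the classical lemma behind the multiplicity one theorem of Gelfand--Graev and Steinberg; see \cite[Theorem 49]{St}, \cite[\S8.1]{Ca} and \cite[Corollary 4.7]{Y}. We prove it in full, along Steinberg's lines. Here too Lang's theorem removes the need for relative roots, and we finish by translating $n$ into the open Bruhat cell. No lemma of \cite{AM} or \cite{Y} is assumed. The $p$-adic results of \cite{Y} are not considered here.

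Section \ref{sec:prelim} lists the textbook facts that we use. Sections \ref{sec:inv} and \ref{sec:bessel} treat $\theta$ and the support of Bessel functions. Section \ref{sec:bc} evaluates the sum over $X_\sigma$, and Section \ref{sec:proof} contains the comparison.

\section{Notation and preliminaries}\label{sec:prelim}

Put $q=|F|$. Varieties are identified with their $\overline F$-points, and $Y^\tau$ denotes the fixed set of a map $\tau\colon Y\to Y$. Thus $G(F)=G^{\sigma_0}$ and $G(E)=G^{\sigma_0^2}$. Let $T$ be a maximal $F$-torus of the chosen Borel subgroup, and let $N=N_G(T)$. All roots are absolute. We write $U_\alpha$ for the root subgroups, $\Delta$ for the set of simple roots, $s_\alpha$ for the reflections, and $w_0$ for the longest element of $N/T$.

\subsection{Bruhat decomposition and Lang's theorem}
We use three standard facts.
\begin{itemize}
\item[(B)] $G$ is the disjoint union of the sets $UnU$, $n\in N$, and each group $U\cap n^{-1}Un$ is connected \cite[\S8.3]{Sp}.
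\item[(L)] Let $A$ be a connected linear algebraic group over a finite field $k$, with Frobenius map $\tau$. Then $a\mapsto a\tau(a)^{-1}$ is surjective. Consequently every homogeneous space $Y$ of $A$ over $k$ has a $k$-point, and $A(k)$ is transitive on $Y(k)$ if the stabilizers are connected \cite[Chapter 3]{DM}.
\item[(U)] A connected unipotent $k$-group of dimension $d$ has $|k|^d$ rational points. Indeed it is a successive extension of copies of $\mathbb G_a$ over $k$ \cite[15.5]{Bo}, and (L) applies at each step.
\end{itemize}

\subsection{The pinning attached to $\psi$}
The quotient of $U$ by the nonsimple positive root subgroups is a vector space $V=\prod_{\alpha\in\Delta}U_\alpha$ defined over $F$. By (L), the maps $U(F)\to V(F)$ and $U(E)\to V(E)$ are onto. Nondegeneracy of $\psi$ means that $\psi$ factors through $V(E)$ and is nontrivial on the $E$-points of $\prod_{\alpha\in\mathcal O}U_\alpha$ for each $\sigma_0^2$-orbit $\mathcal O\subset\Delta$.

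Fix a nontrivial character $\psi_0$ of the additive group $E/F$. Then $\psi=\psi_0\circ f$ for a unique linear form $f$ on $V$ defined over $E$, and $f$ is nonzero on each $U_\alpha$, $\alpha\in\Delta$. Since $\psi$ is trivial on $U(F)$, the $F$-subspace $F+f(V(F))$ of $E$ is killed by $\psi_0$, so it equals $F$. Hence $f$ is defined over $F$. We view $f$ as a homomorphism $U\to\mathbb G_a$. The isomorphisms $x_\alpha\colon\mathbb G_a\to U_\alpha$ determined by
\[
f(x_\alpha(c))=c\qquad(\alpha\in\Delta)
\]
form the $F$-pinning attached to $\psi$.

\subsection{Representatives of Weyl elements}
For $\alpha\in\Delta$, let $n_\alpha\in N$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under the homomorphism $\SL_2\to G$ attached to $x_\alpha$. For a reduced word $w=s_{\alpha_1}\cdots s_{\alpha_r}$, Tits's representative $n_w=n_{\alpha_1}\cdots n_{\alpha_r}$ depends only on $w$ \cite[9.3.2, 9.3.3]{Sp}.

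A computation in $\SL_2$ shows that $n_\alpha$ lies in $U_{-\alpha}x_\alpha(1)U_{-\alpha}$. By (B) for the opposite Borel subgroup, it is the only element of $N$ in this set. So if $\gamma$ is an automorphism or anti-automorphism of the algebraic group $G$ preserving $T$, and $\alpha,\beta\in\Delta$, then
\begin{equation}\label{eq:rigid}
\gamma\circ x_\alpha=x_\beta\quad\Longrightarrow\quad\gamma(n_\alpha)=n_\beta .
\end{equation}

\section{The duality involution}\label{sec:inv}

Write $\alpha^*=-w_0\alpha$. Prasad's duality involution \cite[\S3]{P3} is the automorphism $\iota$ of $G$ with
\[
\iota(t)=w_0(t)^{-1}\quad(t\in T),\qquad \iota(x_\alpha(c))=x_{\alpha^*}(-c)\quad(\alpha\in\Delta).
\]
It is defined over $F$, its square is the identity, it preserves $U$, and $f\circ\iota=-f$. Put $\theta(g)=\iota(g)^{-1}$. This is an anti-involution of $G$ over $F$, with $\theta(t)=w_0(t)$ and $\theta\circ x_\alpha=x_{\alpha^*}$.

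\begin{lem}\label{lem:theta}
We have $\theta(n_w)=n_{w_0w^{-1}w_0}$ for all $w$, and $\theta$ fixes $n_{w_0}T$ pointwise.
\end{lem}

\begin{proof}
By \eqref{eq:rigid}, $\theta(n_\alpha)=n_{\alpha^*}$. If $s_{\alpha_1}\cdots s_{\alpha_r}$ is a reduced word for $w$, then $s_{\alpha_r^*}\cdots s_{\alpha_1^*}$ is one for $w_0w^{-1}w_0$. This gives the first claim (cf.\ \cite[Theorem 3.4]{Y}). In particular $\theta(n_{w_0}t)=w_0(t)\,n_{w_0}=n_{w_0}t$ for $t\in T$.
\end{proof}

\section{Bessel functions}\label{sec:bessel}

Let $\mathcal H$ be the space of functions $B\colon G(E)\to\mathbb C$ such that
\[
B(ugv)=\psi(u)\psi(v)B(g)\qquad(u,v\in U(E),\ g\in G(E)).
\]
The representation $\mathrm{Ind}_{U(E)}^{G(E)}\psi$ is multiplicity free \cite[Theorem 8.1.3]{Ca}. Its irreducible constituents $\pi$ are the $\psi$-generic representations, and $\Wh$ is the copy of $\pi$ inside it. The space $\Wh\cap\mathcal H$ is a line, and the Bessel function $B_{\pi,\psi}$ is its element with $B_{\pi,\psi}(1)=1$.

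\begin{prop}\label{prop:support}
If $B\in\mathcal H$, $n\in N(E)$ and $B(n)\neq0$, then $\theta(n)=n$.
\end{prop}

\begin{proof}
Let $w$ be the image of $n$ in $N/T$, and let $I=\{\alpha\in\Delta: w\alpha>0\}$. We first show that
\begin{equation}\label{eq:pin}
w\alpha\in\Delta\quad\text{and}\quad nx_\alpha(c)n^{-1}=x_{w\alpha}(c)\qquad(\alpha\in I).
\end{equation}
On the connected group $H=U\cap n^{-1}Un$ consider the $E$-homomorphism $\ell(u)=f(nun^{-1})-f(u)$. For $u\in H(E)$, the identity $B(nu)=B(nun^{-1}\cdot n)$ gives $\psi_0(\ell(u))=1$. Hence $\ell(H(E))\neq E$. For $\alpha\in I$ we have $U_\alpha\subset H$ and $\ell(x_\alpha(c))=\kappa c$ for some $\kappa\in\overline F$. Suppose $\kappa\ne0$. Then $\ell$ is onto, and $\ker\ell$ is connected, being the image of $H$ under $u\mapsto u\,x_\alpha(-\ell(u)/\kappa)$. By (L), the fibre of $\ell$ over each element of $E$ has an $E$-point, a contradiction. So $\kappa=0$. This says that $f(nx_\alpha(c)n^{-1})=c$, which is \eqref{eq:pin}.

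Next let $w_I$ be the longest element of $\langle s_\alpha:\alpha\in I\rangle$. Then $ww_I=w_0$ (cf.\ \cite[Lemma 89]{St}), because $ww_I\alpha<0$ for every $\alpha\in\Delta$. For $\alpha\in I$ this follows from $w_II=-I$. For $\alpha\notin I$, the negative root $w\alpha$ is not in the span of $wI\subset\Delta$, so it has a negative coefficient at a simple root outside $wI$. The root $ww_I\alpha\in w\alpha+\mathbb Z\,wI$ has the same coefficient there.

Finally put $m=n_{w_I}$. By \eqref{eq:rigid} and \eqref{eq:pin}, $nn_\alpha n^{-1}=n_{w\alpha}$ for $\alpha\in I$. As $wI\subset\Delta$, conjugation by $w$ takes reduced words in the $s_\alpha$, $\alpha\in I$, to reduced words. Since $w=w_0w_I$ and $w_I^2=1$, Lemma \ref{lem:theta} gives
\[
nmn^{-1}=n_{ww_Iw^{-1}}=n_{w_0w_Iw_0}=\theta(m).
\]
Moreover $nm$ lies in $n_{w_0}T$, so it is fixed by $\theta$. Therefore
\[
\theta(m)\,n=nm=\theta(nm)=\theta(m)\,\theta(n),
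\]
and $\theta(n)=n$.
\end{proof}

\begin{rem}
This proof does not use multiplicity one, and in fact implies it in the usual way. Since $\psi\circ\theta=\psi$, the anti-involution $\theta$ acts trivially on the convolution algebra $\mathcal H$, which is therefore commutative.
\end{rem}

\section{The opposition group and base change}\label{sec:bc}

The opposition group $G^{op}$ is the $F$-form of $G$ whose Frobenius map is $\sigma=\sigma_0\iota$. Thus $G^{op}(F)=G^\sigma$ and $\sigma^2=\sigma_0^2$. For $u\in U(E)$ we have $f(\sigma u)=-f(u)^q\equiv f(u)\pmod F$, so $\psi\circ\sigma=\psi$. Let
\[
X_\sigma=\{g\in G:\sigma(g)=g^{-1}\}=G^{\sigma_0\theta}\subset G(E).
\]
By (L), any $g\in G$ can be written as $x\sigma(x)^{-1}$, and $g\in X_\sigma$ exactly when $\sigma^2(x)=x$. So $x\mapsto x\sigma(x)^{-1}$ induces a bijection $G(E)/G^{op}(F)\to X_\sigma$.

Let $\pi$ be irreducible and $\psi$-generic, with $\pi\circ\sigma\cong\pi$. By multiplicity one, $I_\sigma W=W\circ\sigma$ defines an involution of $\Wh$. It satisfies $I_\sigma\pi(g)=\pi(\sigma g)I_\sigma$. It also preserves $\Wh\cap\mathcal H$ and values at $1$, so it fixes $B_{\pi,\psi}$.

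\begin{defn}[{\cite{Sh,Ka}, normalized as in \cite[\S5.2]{Y}}]\label{defn:bc}
Such a $\pi$ is a \emph{base change lift} of an irreducible representation $\rho$ of $G^{op}(F)$ if, for a sign $\varepsilon(\pi)=\pm1$,
\[
\tr\bigl(\pi(g)I_\sigma\bigr)=\varepsilon(\pi)\,\tr\rho\bigl(\sigma^2(x)^{-1}x\bigr)
\]
whenever $g\in G(E)$, $x\in G$ and $g=x\sigma(x)^{-1}$.
\end{defn}

We need only the case $g=x=1$:
\begin{equation}\label{eq:trace}
\tr I_\sigma=\varepsilon(\pi)\dim\rho .
\end{equation}
The next lemma is the averaging argument of \cite[Lemma 3.4]{AM}.

\begin{lem}\label{lem:schur}
If $\pi$ is irreducible and $\psi$-generic, and $\pi\circ\sigma\cong\pi$, then
\[
\sum_{g\in X_\sigma}B_{\pi,\psi}(g)=\frac{\tr I_\sigma}{\dim\pi}\,\frac{|G(E)|}{|G^{op}(F)|}.
\]
\end{lem}

\begin{proof}
We have $\pi(x\sigma(x)^{-1})I_\sigma=\pi(x)I_\sigma\pi(x)^{-1}$. By Schur's lemma, the average of this operator over $x\in G(E)$ is the scalar $\tr I_\sigma/\dim\pi$. Apply it to $B_{\pi,\psi}$ and evaluate at $1$. This shows that the average of $B_{\pi,\psi}$ over $X_\sigma$ is $\tr I_\sigma/\dim\pi$.
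\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now treat $G(F)=G^{\sigma_0}$ and $X_\sigma=G^{\sigma_0\theta}$ together. The device of applying Lang's theorem to a Frobenius map that exchanges two factors is known from other settings; see for example \cite[\S1]{LV}.

\begin{prop}\label{prop:sum}
Let $\tau$ be $\sigma_0$ or $\sigma_0\theta$. Then for every $B\in\mathcal H$,
\[
\sum_{g\in G^\tau}B(g)=\sum_{n\in N^\tau}q^{\dim UnU}B(n).
\]
\end{prop}

\begin{proof}
Let $A=U\times U$ act on $G$ by $(u,v)\cdot g=ugv^{-1}$. Define $\tau$ on $A$ as follows.
\[
\begin{array}{c|c|c}
\tau(g)&\tau(u,v)&A^\tau\\ \hline
\sigma_0(g)&(\sigma_0u,\sigma_0v)&U(F)\times U(F)\\
\sigma(g)^{-1}&(\sigma v,\sigma u)&\{(u,\sigma u):u\in U(E)\}
\end{array}
\]
On the variety $G$, and on the group $A$, the map $\tau$ is $\sigma_0$ composed with an $F$-automorphism of order at most two. It is therefore the Frobenius map of an $F$-structure, and $\tau(a\cdot g)=\tau(a)\cdot\tau(g)$. In both rows $\psi(u)=\psi(v)$ for $(u,v)\in A^\tau$, so $B$ is $A^\tau$-invariant.

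The map $\tau$ preserves $N$ and sends $UnU$ to $U\tau(n)U$. By (B), the orbit $UnU$ meets $G^\tau$ if and only if $\tau(n)=n$. In that case the stabilizer $A_n\cong U\cap n^{-1}Un$ is a $\tau$-stable connected unipotent group. By (L), $(UnU)^\tau$ is the single orbit $A^\tau\cdot n$, on which $B$ equals $B(n)$. By (U), this orbit has
\[
|A^\tau|/|A_n^\tau|=q^{\dim A-\dim A_n}=q^{\dim UnU}
\]
elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both $N^{\sigma_0}$ and $N^{\sigma_0\theta}$ lie in $N(E)$. By Proposition \ref{prop:support}, they contain the same points of the support of $B_{\pi,\psi}$. So the right side of Proposition \ref{prop:sum} is the same for both choices of $\tau$. Together with Lemma \ref{lem:schur}, this gives
\begin{equation}\label{eq:general}
\lambda(B_{\pi,\psi})=\sum_{g\in X_\sigma}B_{\pi,\psi}(g)=\frac{\tr I_\sigma}{\dim\pi}\,\frac{|G(E)|}{|G^{op}(F)|}.
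\end{equation}
Substituting \eqref{eq:trace} yields \eqref{eq:main}. In particular $\lambda\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Write $B=B_{\pi,\psi}$ and $P=\sum_{h\in G(F)}\pi(h)$. The invariant vector $PB$ is nonzero, since its value at $1$ is $\lambda(B)$. Choose an invariant inner product on $\Wh$ with $\langle B,B\rangle=1$. The Whittaker functionals $W\mapsto W(1)$ and $W\mapsto\langle W,B\rangle$ agree at $B$, so they are equal. As $P$ is a positive multiple of an orthogonal projection, $\lambda(B)=\langle PB,B\rangle\geq0$. Now \eqref{eq:main} forces $\varepsilon(\pi)=1$.
\end{proof}

\begin{rem}
Formula \eqref{eq:general} holds for every irreducible $\psi$-generic $\pi$ with $\pi\circ\sigma\cong\pi$, whether or not it is a base change lift. For such $\pi$, the Bessel function is a test vector for $\lambda$ exactly when $\tr I_\sigma\ne0$.
\end{rem}

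\end{document}
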